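# A finite dimensional form of the Lieb–Thirring conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lieb–Thirring inequality for systems with gauge fields is shown to be equivalent, with the same constant, to an inequality for finite hermitean matrices. We prove the matrix inequality with the semiclassical constant and a commutator remainder on an open set of matrices, uniformly in their size. The result holds for $\gamma+d/2\ge2$, which includes $\gamma=1$ in every dimension $d\geq 2$, and it is false for $1<\gamma+d/2<2$.

## I. Introduction

We consider Schrödinger operators of the form
$$H=\sum_{a=1}^d\big(-i\partial_a-A_a(x)\big)^2-V(x)$$
on $L^2(\mathbb R^d;\mathbb C^N)$, where $A_a$ and $V$ are smooth, compactly supported, hermitean matrix functions. Let $-\lambda_1\le-\lambda_2\le\dots$ be the negative eigenvalues. Throughout, $\gamma\ge0$ and $p=\gamma+d/2\geq1$, and $t_+^0$ is the indicator function of $t>0$. A Lieb–Thirring inequality is a bound
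$$\sum_j\lambda_j^\gamma\le C\int_{\mathbb R^d}{\rm Tr}\,V(x)_+^p\,dx .\tag{1}$$
By Weyl's law, $C$ is at least
$$L=\frac{\Gamma(\gamma+1)}{(4\pi)^{d/2}\,\Gamma(p+1)} .$$

Laptev and Weidl [LW] proved that $C=L$ is admissible for $\gamma\ge3/2$. Their key step is a one dimensional inequality for matrix potentials, of which Benguria and Loss [BL] gave an elementary proof. On the line the remaining best constants are now known [HLT], [HLW], [RS], [O]. The planar case with small $\gamma$ is settled in [FI]. In [CL] the constant $L$ is obtained for some exponents below $3/2$, and for $\gamma=1$ in sufficiently high dimensions.

The principal case of the conjecture of Lieb and Thirring [LT], namely $C=L$ for $\gamma=1$ and $d=3$, is open. **This note falls short of it and does not improve any constant for scalar potentials.** We reduce the problem, in its most general form, to linear algebra, and we prove the resulting inequality on part of its domain.

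For hermitean $n\times n$ matrices $X=(X_1,\dots,X_d)$ and $W$, put
$$R(X,W)=\int_{\mathbb R^d}{\rm Tr}\Big(W-\sum_a(k_a-X_a)^2\Big)_+^\gamma\,\frac{dk}{(2\pi)^d}.$$
If all these matrices commute, then $R(X,W)=L\,{\rm Tr}\,W_+^p$.

**Theorem 1.** *Inequality (1) holds for all $N$, $A$ and $V$ if and only if*
$$R(X,W)\le C\,{\rm Tr}\,W_+^p\tag{2}$$
*holds for all $n$, $X$ and $W$.*

The other two theorems concern (2) with $C=L$. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert–Schmidt norm. The first is a trace formula at the borderline $p=2$, that is, for $(d,\gamma)=(1,\frac32),\ (2,1),\ (3,\frac12),\ (4,0)$.

**Theorem 2.** *Let $p=2$, and assume that $W-\sum_a(k_a-X_a)^2$ is positive definite for some $k\in\mathbb R^d$. Then*
$$R(X,W)=L\Big({\rm Tr}\,W^2-\frac13\sum_{a<c}\|[X_a,X_c]\|_2^2\Big).$$

**Theorem 3.** *Let $p>2$ and $\Lambda>1$. There are $\varepsilon,\delta>0$, depending only on $d,\gamma,\Lambda$ and not on $n$, such that $1\le W\le\Lambda$ and $\|X_a\|\le\varepsilon$ for all $a$ imply*
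$$R(X,W)\le L\,{\rm Tr}\,W^p-\delta\Big(\sum_a\|[X_a,W]\|_2^2+\sum_{a<c}\|[X_a,X_c]\|_2^2\Big).$$
*If $1<p<2$, then (2) with $C=L$ fails for some $2\times2$ matrices with $1\le W\le\Lambda$ and arbitrarily small $X$.*

Theorem 3 covers $\gamma=1$ for every $d\geq3$, and $\gamma=0$ for every $d\ge5$. Thus, for these matrices, the threshold $\gamma=3/2$ of [LW] is replaced by $\gamma=2-d/2$. For $\gamma\ge1$, Berezin's convexity argument [B] bounds the eigenvalue moments of the Dirichlet operator $\sum_a(-i\partial_a-X_a)^2-W$ on a domain $\Omega$ by $|\Omega|\,R(X,W)$. Theorems 2 and 3 therefore give sharp semiclassical bounds for such spin–orbit Hamiltonians.

Replacing covariant derivatives by constant matrices is an idea from gauge theory, due to Eguchi and Kawai [EK]. The hypothesis of Theorem 2 makes the quadratic matrix pencil hyperbolic, and its linearization in Section III is classical [M]. The threshold $\gamma=2-d/2$ also occurs, for a different reason, in the work of Frank, Gontier and Lewin [FGL].

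## II. The reduction to matrices

*Proof of Theorem 1.* Assume (2). Fix $J$ negative eigenvalues $-\lambda_1,\dots,-\lambda_J$ and $\eta>0$. By the min–max principle there are orthonormal $\phi_1,\dots,\phi_J\in C_c^\infty$ such that the $j$-th eigenvalue of the matrix $(\phi_i,H\phi_l)$ is at most $-\lambda_j+\eta$.

Choose a cube of side $\ell$ whose interior contains the supports of $A$, $V$ and the $\phi_j$, and regard it as a torus. Let $P$ be the projection onto the Fourier modes $\xi\in(2\pi/\ell)\mathbb Z^d$ with $|\xi|\le K$, and let $\nu$ be the number of these modes. With $D_a=-i\partial_a-A_a$, define on the range of $P$
$$X_a=PD_aP,\qquad W=PVP .$$

For $k\in\mathbb R^d$, the functions $\psi_j=e^{ik\cdot x}\phi_j$ are smooth on the torus, and $(D_a-k_a)\psi_j=e^{ik\cdot x}D_a\phi_j$. Their Fourier coefficients decay rapidly in $|\xi-k|$. Hence
$$\|(1-P)\psi_j\|+\sum_a\|(D_a-k_a)(1-P)\psi_j\|\to0\qquad(K\to\infty),$$
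uniformly for $|k|\le K-\sqrt K$. Moreover
$$\|(X_a-k_a)P\psi\|\le\|(D_a-k_a)P\psi\|$$
for every $\psi$.

Use the $P\psi_j$ as trial vectors. For large $K$ and all $|k|\le K-\sqrt K$, the $j$-th eigenvalue of $\sum_a(k_a-X_a)^2-W$ is then at most $-\lambda_j+2\eta$. With $\omega_d$ the volume of the unit ball, this gives
$$R(X,W)\ge(2\pi)^{-d}\,\omega_d\,(K-\sqrt K)^d\sum_{j\le J}(\lambda_j-2\eta)_+^\gamma .$$
Since $t_+^p$ is convex, Jensen's inequality yields
$${\rm Tr}\,W_+^p\le{\rm Tr}\,(PV_+^pP)=\nu\,\ell^{-d}\int{\rm Tr}\,V_+^p\,dx .$$
Now $\nu\ell^{-d}\sim(2\pi)^{-d}\omega_dK^d$. We obtain (1) by letting $K\to\infty$ and then $\eta\to0$, since $J$ was arbitrary.

Conversely, assume (1), and let $X$ and $W$ be given. For large $\ell$ choose a smooth real function $\zeta$, supported in a cube $Q$ of side $\ell+\sqrt\ell$, with
$$\sum_{m\in\mathbb Z^d}\zeta(x-\ell m)^2=1,\qquad|\nabla\zeta|\le{\rm const.}\,\ell^{-1/2}.$$
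Let $0\le\chi\le1$ be smooth, equal to $1$ on $Q$, and supported within distance $1$ of $Q$. Take $A_a=\chi X_a$ and $V=\chi W$.

The map $u\mapsto\zeta u$ is an isometry from $L^2$ of the torus of side $\ell$ into $L^2(\mathbb R^d;\mathbb C^n)$. By the IMS formula, $(\zeta u,H\zeta u)$ exceeds the quadratic form of the periodic operator $\sum_a(-i\partial_a-X_a)^2-W$ by at most $c\,\ell^{-1}\|u\|^2$. Thus (1) implies
$$\sum_{k\in(2\pi/\ell)\mathbb Z^d}{\rm Tr}\Big(W-\frac c\ell-\sum_a(k_a-X_a)^2\Big)_+^\gamma\le C\,(\ell+\sqrt\ell+2)^d\,{\rm Tr}\,W_+^p .$$
Divide by $\ell^d$. Since $t_+^\gamma$ is lower semicontinuous, Fatou's lemma gives (2). ∎

## III. The trace formula

Set
$$S=\sum_aX_a^2,\qquad B=W-S,\qquad X_\theta=\sum_a\theta_aX_a .$$
If $\gamma>0$, let $\langle\cdot\rangle$ denote the average over the unit ball $|\theta|<1$ with weight $(1-|\theta|^2)^{\gamma-1}$. If $\gamma=0$, let it denote the uniform average over the unit sphere. In both cases the odd moments vanish, and beta integrals give
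$$\langle\theta_a\theta_c\rangle=\frac{\delta_{ac}}{2p},\qquad
\langle\theta_a\theta_c\theta_e\theta_f\rangle=\frac{\delta_{ac}\delta_{ef}+\delta_{ae}\delta_{cf}+\delta_{af}\delta_{ce}}{2p\,(2p+2)} .\tag{3}$$

**Lemma 4.** *Assume $B>0$. Then the hermitean matrix*
$$Z_\theta=\begin{pmatrix}2X_\theta&B^{1/2}\\ B^{1/2}&0\end{pmatrix}$$
*has exactly $n$ positive eigenvalues, and*
$$R(X,W)=L\,\big\langle{\rm Tr}\,(Z_\theta)_+^{2p}\big\rangle .$$

*Proof.* Let $n_+$ count positive eigenvalues. For $\gamma>0$ and hermitean $M$ we have
$${\rm Tr}\,M_+^\gamma=2\gamma\int_0^\infty n_+(M-t^2)\,t^{2\gamma-1}dt .$$
Insert this in the definition of $R$ and substitute $k=r\theta$, $t=r\sqrt{1-|\theta|^2}$. For $\gamma=0$ use polar coordinates instead. In either case
$$R(X,W)={\rm const.}\int_0^\infty\big\langle n_+(B+2rX_\theta-r^2)\big\rangle\,r^{2p-1}dr ,$$
with a constant depending only on $d$ and $\gamma$.

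For $r>0$, the lower right block of $Z_\theta-r$ is negative, and its Schur complement is $r^{-1}(B+2rX_\theta-r^2)$. Hence
$$n_+(B+2rX_\theta-r^2)=n_+(Z_\theta-r).$$
For small $r$ this number is $n$. Integrating over $r$ proves the formula up to the constant, which is fixed by the case $X=0$. ∎

*Proof of Theorem 2.* Shifting each $X_a$ by a scalar changes neither side, so we may assume $B>0$. Since $Z_{-\theta}$ is unitarily equivalent to $-Z_\theta$, Lemma 4 gives
$$R/L=\tfrac12\langle{\rm Tr}\,Z_\theta^4\rangle=\big\langle{\rm Tr}\,(B^2+8BX_\theta^2+8X_\theta^4)\big\rangle .$$
By (3) with $p=2$, this equals
$${\rm Tr}\Big(B^2+2BS+\frac23S^2+\frac13\sum_{a,c}X_aX_cX_aX_c\Big).$$
The claim follows from $W=B+S$ and
$$\sum_{a,c}{\rm Tr}\,X_aX_cX_aX_c={\rm Tr}\,S^2-\sum_{a<c}\|[X_a,X_c]\|_2^2 .\qquad∎$$

## IV. Weak fields

For general $p$ the formula of Lemma 4 is no longer a polynomial. We expand it in traces of words, and show that every error term contains two commutators.

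For small $\varepsilon$ we have $1/2\le B\le\Lambda$. Under $(X,W)\mapsto(\sqrt t\,X,tW)$ both $R$ and ${\rm Tr}\,W^p$ are multiplied by $t^p$. We may therefore assume
$$B=1+b,\qquad\|b\|\le\rho,\qquad\|X_a\|\le\varepsilon,$$
where $\rho\in[1/2,1)$ depends only on $\Lambda$. Put
$$\kappa^2=\sum_a\|[X_a,b]\|_2^2,\qquad\varphi^2=\sum_{a<c}\|[X_a,X_c]\|_2^2,\qquad\mu=\varepsilon\kappa+\varphi .$$
A *word of type $(j,l)$* is a product, in any order, of $j$ factors $b$ and $l$ factors taken from $X_1,\dots,X_d$.

**Lemma 5.** *Let $w$ be a word of type $(j,l)$ with $l\ge4$, let $m=j+l$, and let $w'$ be a rearrangement of $w$. Then*
$$|{\rm Re}\,{\rm Tr}\,(w-w')|\le m^4\rho^j\varepsilon^{l-4}\mu^2 .$$
*If the factors $X_a$ appear in the same order in $w$ and $w'$, then $\mu^2$ may be replaced by $\varepsilon\kappa\mu$.*

*Proof.* Consider any word $u$ of type $(j',l')$. Interchanging two adjacent factors changes $u$, in Hilbert–Schmidt norm, by at most $\rho^{j'-1}\varepsilon^{l'-1}\kappa$ or $\rho^{j'}\varepsilon^{l'-2}\varphi$. Both numbers are at most $2\rho^{j'}\varepsilon^{l'-2}\mu$. The adjoint $u^*$ is the reversed word, which is reached by at most $(j'+l')^2/2$ interchanges. Hence
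$$\|u-u^*\|_2\le(j'+l')^2\rho^{j'}\varepsilon^{l'-2}\mu .\tag{4}$$

Now let $w$ and $w'$ differ by one interchange of adjacent factors $x,y$. By cyclicity, ${\rm Tr}(w-w')={\rm Tr}([x,y]u)$ for a word $u$ made of the other factors. Since $[x,y]$ is antihermitean,
$${\rm Re}\,{\rm Tr}\,(w-w')=\tfrac12{\rm Tr}\,\big([x,y](u-u^*)\big).$$
By Schwarz's inequality and (4), the modulus of this is at most

- $m^2\rho^j\varepsilon^{l-4}\,\varepsilon\kappa\mu$ if one of $x,y$ is $b$,
- $m^2\rho^j\varepsilon^{l-4}\,\varphi\mu$ otherwise.

At most $m^2$ interchanges lead from $w$ to any rearrangement. If the order of the $X_a$ is preserved, interchanges of the first kind suffice. ∎

*Proof of Theorem 3.* Let $\Delta={\rm Tr}\,W^p-R(X,W)/L$. Below, $c$ and $C$ denote positive constants depending only on $d,\gamma,\Lambda$.

**The expansion.** Fix $\rho<r<r'<1$, and let $\Gamma$ be the contour $z=\sqrt{1+r'e^{it}}$ around $z=1$. For small $\varepsilon$ we have $\|b+2zX_\theta\|<r'=|z^2-1|$ on $\Gamma$. Since
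$$\det(z-Z_\theta)=\det(z^2-1-b-2zX_\theta),$$
scaling $b$ and $X$ to zero shows that $\Gamma$ encloses exactly $n$ eigenvalues of $Z_\theta$. These are the $n$ positive ones. The argument principle and an integration by parts give
$${\rm Tr}\,(Z_\theta)_+^{2p}=n+\sum_{m\ge1}\frac{2p}{m}\oint_\Gamma\frac{z^{2p-1}\,{\rm Tr}\,(b+2zX_\theta)^m}{(z^2-1)^m}\,\frac{dz}{2\pi i}.\tag{5}$$

Average (5) over $\theta$, and expand ${\rm Tr}\,W^p={\rm Tr}\,(1+b+S)^p$ by the binomial series. We find
$$\Delta=\sum_wc_w\,{\rm Re}\,{\rm Tr}\,w ,$$
with real coefficients $c_w$ independent of $n$. The elementary bound $\binom{j+l}{l}\le\tau^{-j}(1-\tau)^{-l}$, with $\tau=r/r'$, shows that
$$\sum_{w\ \text{of type}\ (j,l)}|c_w|\le C^{\,l+1}r^{-j}.\tag{6}$$
For $n=1$ we have $\Delta=0$. Consequently the sum of $c_w$ over all rearrangements of a given word is zero.

Let $\Delta_l$ be the contribution of the words with $l$ factors $X_a$. It vanishes for $l=0$ and for odd $l$. In each class of rearrangements we may subtract the trace of one representative. Lemma 5 and (6) then give, for small $\varepsilon$,
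$$\sum_{l\ge6}|\Delta_l|\le C\varepsilon^2\mu^2 .\tag{7}$$

**The second order.** Summing (5) over the powers of $b$ amounts to expanding the logarithm of the determinant about $z^2-B$. Work in an eigenbasis of $B$, with eigenvalues $\beta_i$. By (3), the term of $R/L$ that is quadratic in $X$ is
$$2\sum_{a,i,j}|(X_a)_{ij}|^2\oint_\Gamma\frac{z^{2p+1}}{(z^2-\beta_i)(z^2-\beta_j)}\,\frac{dz}{2\pi i}
=\sum_{a,i,j}|(X_a)_{ij}|^2\,\frac{\beta_i^p-\beta_j^p}{\beta_i-\beta_j},$$
where the quotient means $p\beta_i^{p-1}$ if $\beta_i=\beta_j$. The corresponding term of ${\rm Tr}\,W^p$ is $p\,{\rm Tr}\,B^{p-1}S$. Thus
$$\Delta_2=\sum_{a,i,j}|(X_a)_{ij}|^2\Big(\frac p2\big(\beta_i^{p-1}+\beta_j^{p-1}\big)-\frac{\beta_i^p-\beta_j^p}{\beta_i-\beta_j}\Big).\tag{8}$$
The bracket is the error of the trapezoidal rule for the mean of $pt^{p-1}$. It equals
$$\tfrac1{12}\,p(p-1)(p-2)\,t^{p-3}(\beta_i-\beta_j)^2$$
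for some $t$ between $\beta_i$ and $\beta_j$. For $p>2$ we conclude that
$$\Delta_2\ge c\kappa^2 .\tag{9}$$

**The fourth order.** By (3), the indices of the four factors $X$ in $\Delta_4$ are summed in pairs. Move all factors $b$ to the left. By the second statement of Lemma 5 and by (6),
$$\Delta_4=\sum_{a,c}{\rm Re}\,{\rm Tr}\Big(f(B)X_a^2X_c^2+g(B)X_aX_c^2X_a+h(B)X_aX_cX_aX_c\Big)+O(\varepsilon\kappa\mu).$$
Here $f,g,h$ are power series in $b$ whose coefficients are $O(r^{-j})$, and $f+g+h=0$.

The crossed pairing $X_aX_cX_aX_c$ does not occur in ${\rm Tr}\,W^p$. Hence $h$ can be read off from $R/L$ with a scalar $B=\beta$:
$$-h(\beta)=\frac{2p}4\cdot\frac{16}{2p(2p+2)}\oint_\Gamma\frac{z^{2p+3}}{(z^2-\beta)^4}\,\frac{dz}{2\pi i}=\frac{p(p-1)}6\,\beta^{p-2}.$$

Substitute $g=-f-h$. We have ${\rm Tr}\,f(B)X_aX_c^2X_a={\rm Tr}\,X_af(B)X_aX_c^2$, so the two terms containing $f$ differ only in the position of the factors $b$. By Lemma 5 they cancel up to $O(\varepsilon\kappa\mu)$. The terms containing $h$ combine to a square, and we obtain
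$$\Delta_4=\frac{p(p-1)}6\sum_{a<c}{\rm Tr}\big(B^{p-2}[X_a,X_c]^*[X_a,X_c]\big)+O(\varepsilon\kappa\mu)\ \ge\ c\varphi^2-C\varepsilon\kappa\mu .\tag{10}$$

**Conclusion.** Adding (7), (9) and (10) gives
$$\Delta\ge c(\kappa^2+\varphi^2)-C\varepsilon\kappa\mu-C\varepsilon^2\mu^2\ge\frac c2(\kappa^2+\varphi^2)$$
for sufficiently small $\varepsilon$. Since $[X_a,W]=[X_a,b]+[X_a,S]$ and $\|[X_a,S]\|_2\le C\varepsilon\varphi$, this is the asserted inequality.

Finally, let $1<p<2$. Take $B$ diagonal of size two, with distinct entries in $(1,\Lambda)$, and
$$X_1=t\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad X_a=0\quad(a>1).$$
Formula (8) remains valid, and its bracket is now negative. Hence $\Delta=-c\,t^2+O(t^4)<0$ for small $t\neq0$. ∎

*Remark.* The matrices constructed in Section II from a given Schrödinger operator have $\|X\|\to\infty$, so they satisfy the hypotheses of neither Theorem 2 nor Theorem 3. Some restriction is unavoidable in Theorem 2. For $d=2$ and $\gamma=1$, a potential with one bound state already violates (1) with $C=L$ [LT]. By Theorem 1 there are then finite matrices violating (2), and by Theorem 2 their pencil cannot be positive definite at any point. For $d=3$ and $\gamma=1$, a proof of (2) with $C=L$ for all matrices would settle the conjecture of Lieb and Thirring.
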